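# Residual diffusivity for exponentially mixing maps and flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooperman, Iyer and Nolen computed the vanishing-noise limit of the effective diffusivity for certain expanding Bernoulli maps. They conjectured that for general mixing maps this limit is the deterministic Green–Kubo diffusivity. We prove this for every exponentially mixing, piecewise $C^{1,\alpha}$, volume-preserving map, and for every exponentially mixing $C^{1,\alpha}$ incompressible flow with Brownian noise. No hyperbolicity is assumed. We also show that the conjecture is false without a regularity hypothesis. As applications, we obtain residual diffusivity for a smooth steady three-dimensional periodic flow, and we show that exponential mixing of a $C^{1,\alpha}$ time-periodic flow implies dissipation on the optimal logarithmic time scale.

## 1. Introduction

Call a Borel map $\varphi:\mathbb R^d\to\mathbb R^d$ *admissible* if $b(x)=\varphi(x)-x$ is bounded and $\mathbb Z^d$-periodic, and the induced map of $\mathbb T^d$ preserves Lebesgue measure. We consider two processes:

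$$\text{(M)}\quad X_{n+1}=\varphi(X_n)+\epsilon\xi_{n+1},\qquad\qquad \text{(F)}\quad dX_t=u(t,X_t)\,dt+\epsilon\,dW_t .$$

In (M), $\varphi$ is admissible and the $\xi_n$ are independent standard Gaussians. In (F), $u$ is bounded, divergence free, $\mathbb Z^d$-periodic and uniformly Lipschitz in $x$, and $1$-periodic in $t$. Steady fields are allowed, and $\varphi$ denotes the time-one map of $u$.

The effective diffusivity $D_\epsilon$ is the symmetric matrix defined by
$$\sigma_\epsilon^2(v)=v\cdot D_\epsilon v=\lim_{n\to\infty}\frac{\operatorname{Var}(v\cdot X_n)}n .$$
For $\epsilon>0$ the limit exists and is the same for all initial laws with finite second moment (§2.1). For $\epsilon=0$ we take $X_0$ uniform on $[0,1)^d$. *Residual diffusivity* means that $D_\epsilon$ stays bounded, and bounded away from zero, as $\epsilon\to0$.

Write $U\theta=\theta\circ\varphi$ and $\bar b=\int_{\mathbb T^d}b$. We call $\varphi$ *exponentially mixing* if, for some $s\in\mathbb N$ and $C,\gamma>0$,
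$$|\operatorname{Cov}(F,U^nG)|\le Ce^{-\gamma n}\|F\|_{C^s}\|G\|_{C^s}\qquad\text{for all }F,G\in C^s(\mathbb T^d),\ n\ge0 .$$

### Previous results

Iyer and Nolen [IN] proved residual diffusivity for a class of piecewise affine expanding Bernoulli maps. Cooperman, Iyer and Nolen [CIN] treated expanding Bernoulli maps that are piecewise $C^1$ and exponentially mixing. They proved that $\sigma_\epsilon^2(v)\to\operatorname{Var}(v\cdot\lfloor\varphi(X_0)\rfloor)$, with $X_0$ uniform, and their error bound is $O(\sqrt{\epsilon|\log\epsilon|^3})$. They conjectured that $D_\epsilon\to D_0$ for general mixing maps, and reported that no rigorous example was known for (F).

For various uniformly expanding or hyperbolic systems, convergence of variances follows from spectral stability [KL, GL, DL, DZ]. Coti Zelati, Sorella and Villringer [CSV] extended this method to continuous diffusion, for strong sawtooth shears separated by purely diffusive intervals. They work with the dynamo equation, and remark that the method can also give scalar mixing uniformly in the diffusivity. These arguments rely on uniform hyperbolicity. That is unavailable for the basic smooth examples of (F), since no Anosov diffeomorphism of a torus is homotopic to the identity and $\mathbb T^3$ carries no Anosov flow.

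From exponential mixing alone, the best general bound I know for the dissipation time is $O(|\log\epsilon|^2)$ [CDE, FI]. Removing the square is described as an open difficulty in [ELM].

### New results

Let $0<\alpha\le1$. Call a closed periodic set $\Sigma$, possibly empty, *thin* if
$$|\{x\in\mathbb T^d:\operatorname{dist}(x,\Sigma)<t\}|\le Ct^\alpha\qquad (t>0).$$
Call $\varphi$ *piecewise $C^{1,\alpha}$* if there is a thin $\Sigma$ such that $\|D\varphi\|_{C^\alpha(B)}\le C$ for every open ball $B$ disjoint from $\Sigma$. Such a map need not be continuous or invertible.

**Theorem 1.** *Let $\varphi$ be exponentially mixing. In case (M), assume that $\varphi$ is piecewise $C^{1,\alpha}$. In case (F), assume that $\sup_t\|u(t,\cdot)\|_{C^{1,\alpha}}<\infty$. Then $D_\epsilon\to D_0$. Explicitly, with $f=v\cdot(b-\bar b)$,*
$$\lim_{\epsilon\to0}\sigma^2_\epsilon(v)=\sigma_0^2(v)=\int f^2+2\sum_{n\ge1}\int f\,U^nf .$$

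This covers the baker's map and the hyperbolic toral automorphisms mentioned in [CIN]. It also allows nonuniform hyperbolicity and zero Lyapunov exponents. The theorem gives no rate, and $D_0$ can be degenerate. We prove nondegeneracy for two known exponential mixers, which are recalled in §8.

**Theorem 2.** *For (F), $D_\epsilon$ converges to a positive definite matrix when $u$ is either*

*(a) the sawtooth shear flow of [ELM] on $\mathbb T^2$, with sufficiently large amplitude $a\equiv2\pmod 4$; or*

*(b) the $C^\infty$ steady flow on $\mathbb T^3$ constructed in the preprint [JZ].*

To my knowledge, (b) is the first smooth periodic incompressible flow shown to have residual diffusivity.

**Theorem 3.** *Let $u$ be as in Theorem 1. For small $\epsilon$, every mean-zero solution of $\partial_t\theta+u\cdot\nabla\theta=\frac{\epsilon^2}2\Delta\theta$ on $\mathbb T^d$ satisfies*
$$\|\theta(t)\|_{L^2}\le Ce^{-ct/|\log\epsilon|}\|\theta(0)\|_{L^2},$$
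*with $C,c>0$ independent of $\epsilon$.*

This time scale is optimal for Lipschitz fields; see [ELM].

For the maps of [CIN] we remove the smoothness and mixing-rate hypotheses and improve the rate. An admissible map is *expanding Bernoulli* if there are a finite Borel partition $\{E_i\}$ of $[0,1)^d$ and points $o_i\in\mathbb Z^d$ such that $\varphi$ pushes normalized Lebesgue measure on $E_i$ to Lebesgue measure on $o_i+[0,1)^d$.

**Theorem 4.** *For every expanding Bernoulli map, $\sigma_0^2(v)=\operatorname{Var}(v\cdot\lfloor\varphi(X_0)\rfloor)$ and*
$$|\sigma_\epsilon(v)-\sigma_0(v)|\le3|v|\sqrt{\epsilon+\epsilon^2}\qquad\text{for all }\epsilon>0 .$$

Finally, regularity cannot simply be dropped from Theorem 1.

**Theorem 5.** *There is an admissible, exponentially mixing map of $\mathbb R$ with $D_0=1$ and $D_{\epsilon_k}\to2$ along a sequence $\epsilon_k\to0$.*

### Outline of the proof of Theorem 1

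A noisy orbit follows the true orbit from the same point for a time $c|\log\epsilon|$, with $c$ small. We prove two stronger statements.

1. For any fixed multiple of $|\log\epsilon|$, most noisy orbits are shadowed by true orbits, through a correspondence that almost preserves measure (§§4–5). With a fourth moment bound (§3), this identifies the variance at such times.
2. The noisy process relaxes in time $O(|\log\epsilon|)$ (§6), so these times determine $D_\epsilon$.

Shadowing through a right inverse of the linearized orbit equation is classical [P]. Here we also control the Jacobian of the shadowing map, and we allow zero exponents.

## 2. Preliminaries

We identify periodic functions with functions on $\mathbb T^d$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, and $L^2_0$ for the mean-zero functions. The operator $U$ is an isometry. The Gaussian convolution $K\theta=\mathbb E\,\theta(\cdot+\epsilon\xi)$ is self-adjoint, with $0\le K\le1$.

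Put $\ell=\log(1/\epsilon)$. Constants do not depend on $\epsilon$, which is assumed small in §§2–7.

### 2.1. A common form for both models

Both models can be written as $Y_n=\Phi(Y_{n-1},\epsilon\xi_n)$, where the $\xi_n$ are i.i.d. centered Gaussians in a Banach space $(E,|\cdot|)$.

* For (M), take $Y_n=\varphi(X_n)$, $E=\mathbb R^d$ and $\Phi(x,w)=\varphi(x+w)$.
* For (F), take $Y_n=X_n$, and let $E$ be the continuous paths on $[0,1]$ starting at $0$. Set $\Phi(x,w)=z(1)$, where $z(t)=x+\int_0^tu(s,z(s))\,ds+w(t)$.

In both cases $Y_n-X_n$ is bounded, $\Phi(\cdot,0)=\varphi$, every $\Phi(\cdot,w)$ is admissible, and $|\Phi(x,w)-x|\le C+|w|$. The transition operator $P\theta=\mathbb E\,\theta(\Phi(\cdot,\epsilon\xi_1))$ contracts every $L^p(\mathbb T^d)$.

For fixed $\epsilon>0$, the transition probabilities on the torus dominate a positive multiple of Lebesgue measure. Hence the stationary increments have geometrically decaying covariances, and the limit defining $\sigma_\epsilon$ exists for the stationary chain. Moreover, any two copies of the chain can be coupled so that they agree modulo $\mathbb Z^d$ after a time with geometric tail, and use the same noise afterwards. If both initial laws have finite second moment, their difference is bounded in $L^2$ uniformly in $n$. So the limit does not depend on the initial law.

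From now on $Y_0$ is uniform on $[0,1)^d$, so every $Y_n$ is uniform modulo $\mathbb Z^d$.

Given a *control* $\mathbf w=(w_1,\dots,w_n)\in E^n$, the *$\mathbf w$-orbit* of $x_0$ is given by $x_k=\Phi(x_{k-1},w_k)$. We write $\Phi_{\mathbf w}(x_0)=x_n$. A *true orbit* is a $\mathbf 0$-orbit.

### 2.2. Consequences of mixing

For $0<\beta\le1$ put
$$[F]_\beta=\|F\|+\sup_{0<|z|\le1}|z|^{-\beta}\|F(\cdot+z)-F\| .$$
This is at most $C\|F\|_{H^1}$. Exponential mixing implies that, for some $\gamma_\beta>0$,
$$|\operatorname{Cov}(F,U^nG)|\le Ce^{-\gamma_\beta n}[F]_\beta[G]_\beta. \tag{1}$$
Indeed, mollifying at scale $\delta$ bounds the left side by $C(\delta^\beta+\delta^{-2s-2d}e^{-\gamma n})[F]_\beta[G]_\beta$, and we optimize in $\delta$.

We also use the standard pointwise Sobolev inequality [H]. For a Borel function $\theta\in H^1(\mathbb T^d)$ there is $g:\mathbb T^d\to[0,\infty]$ with
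$$|\theta(x)-\theta(y)|\le|x-y|\,(g(x)+g(y))\quad(x\ne y),\qquad\|g\|\le C\|\nabla\theta\|. \tag{2}$$

The next lemma is the known $\ell^2$ bound of [CDE, FI]. We include the proof because we need its intermediate steps. It requires no regularity of $\varphi$ in case (M).

**Lemma 6.** *Let $\varphi$ be exponentially mixing. There is $C_0$ such that, for $\theta\in L^2_0$,*
$$\|P\theta\|_{H^1}\le C\epsilon^{-1}\|\theta\|, \tag{3}$$
$$\|P^{N+1}\theta\|^2\le\|P^{N+1}\theta-U^NP\theta\|^2+\epsilon\|\theta\|^2\qquad(N\ge C_0\ell), \tag{4}$$
$$\|P^n\theta\|\le Ce^{-cn/\ell^2}\|\theta\|\qquad(n\ge0). \tag{5}$$

*Proof.* We first prove (3) together with
$$\|P^2\theta-UP\theta\|^2\le C(\|\theta\|^2-\|P^2\theta\|^2). \tag{6}$$
For (M) we have $P=KU$, so (3) is clear. Inequality (6) follows by applying $(1-K)^2\le1-K^2$ to $UP\theta$.

For (F) we have $P\theta=\vartheta(1)$, where $\partial_t\vartheta=u(1-t)\cdot\nabla\vartheta+\frac{\epsilon^2}2\Delta\vartheta$ and $\vartheta(0)=\theta$. The energy identity and the bound $\frac d{dt}\|\nabla\vartheta\|^2\le C\|\nabla\vartheta\|^2$ give
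$$\epsilon^2\|\nabla P\theta\|^2\le C(\|\theta\|^2-\|P\theta\|^2).$$
This gives (3). Since $|\Phi(x,w)-\varphi(x)|\le C|w|$, inequality (2) gives $\|(P-U)P\theta\|\le C\epsilon\|\nabla P\theta\|$, and (6) follows.

By (1) and (3), $2|\langle P^{N+1}\theta,U^NP\theta\rangle|\le\epsilon\|\theta\|^2$ for $N\ge C_0\ell$. This proves (4).

Now take $N=\lceil C_0\ell\rceil$ and $\|\theta\|=1$, and write
$$P^{N+1}\theta-U^NP\theta=\sum_{k=1}^NU^{N-k}(P^{k+1}\theta-UP^k\theta).$$
By (4), (6) and Cauchy–Schwarz, $t=\|P^{N+1}\theta\|^2$ satisfies $t\le CN(1-t)+\epsilon$. Thus $t\le1-c/\ell$, and iteration gives (5). ∎

### 2.3. The regularity hypothesis

Put $r(x)=\min(1,\operatorname{dist}(x,\Sigma))$. Sections 3–7 use only exponential mixing and the following condition.

**(R)** There are a thin set $\Sigma$ and $c_0>0$ such that, for each $x\notin\Sigma$, the map $\Phi$ is $C^1$ on the convex set
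$$\mathcal N_x=\{(y,w):|y-x|<c_0r(x),\ |w|<c_0r(x)\}.$$
Its derivative there is bounded and $\alpha$-Hölder, uniformly in $x$.

For piecewise $C^{1,\alpha}$ maps, (R) holds with $c_0=1/2$. For $C^{1,\alpha}$ flows it holds with $\Sigma=\emptyset$, by Grönwall's inequality applied to the variational equation.

Let $A(x)=D\varphi(x)$ for $x\notin\Sigma$. Measure preservation gives $|\varphi(B)|\ge|B|$ for small balls $B$, so $|\det A|\ge1$. We can therefore fix $L\ge1$ bounding $D_x\Phi$, $D_w\Phi$ and $A^{-1}$. Set
$$M=\max(3L,2/c_0),\qquad m=\Big\lfloor\frac{\alpha\ell}{24\log M}\Big\rfloor,\qquad\text{so that }M^{3m}\le\epsilon^{-\alpha/8}.$$

**Lemma 7.** *Let $(x_k)_{k\le n}$ and $(x'_k)_{k\le n}$ be orbits whose controls have all entries of norm at most $\delta$, where $\delta>0$. Suppose that $|x_0-x_0'|\le\delta$, and that $r(x_k)\ge M^n\delta$ for $k<n$. Then $|x_k-x_k'|\le M^k\delta$ for $k\le n$.*

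*Proof.* Suppose the bound holds at $k<n$. Then both arguments of $\Phi$ at the next step lie in $\mathcal N_{x_k}$. Hence $|x_{k+1}-x'_{k+1}|\le LM^k\delta+2L\delta\le M^{k+1}\delta$. ∎

Fix the cubic grid of mesh $1/\lceil\epsilon^{-1/2}\rceil$ in $\mathbb R^d$. Call $x$ *safe* if $r(x)>\epsilon^{1/4}$ and $x$ is at distance greater than $\epsilon^{3/4}$ from the grid hyperplanes. Call an orbit safe if all its points are safe. Call a control *small* if $\max_k|w_k|\le\epsilon\ell$.

The unsafe points of $\mathbb T^d$ have measure $O(\epsilon^{\alpha/4})$, and $\mathbb P(|\xi_1|>\ell)\le Ce^{-c\ell^2}$. So, over any $O(\ell)$ steps,
$$\mathbb P(\text{the noise is small and the orbit }(Y_k)\text{ is safe})=1-O(\ell\epsilon^{\alpha/4}). \tag{7}$$
Lemma 7 with $\delta=\epsilon^{3/4}$ gives the following.

**(S)** If an orbit with small control and at most $3m$ steps is safe, then every orbit with small control that starts within $\epsilon^{3/4}$ of it stays within $\epsilon^{1/2}$ of it. If $\Sigma=\emptyset$, safety is not needed.

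## 3. A fourth moment bound

Fix a unit vector $v$ and put
$$S_n(x)=\sum_{k<n}U^kf(x)=v\cdot(\varphi^n(x)-x-n\bar b).$$
Fourth moments are usually estimated by multiple mixing. Whether exponential mixing implies multiple exponential mixing is asked in [DKR]. The following argument uses only pair correlations.

**Lemma 8.** *We have $\|S_n\|^2=n\sigma_0^2(v)+O(1)$, where $\sigma_0^2(v)$ is given by the series in Theorem 1. Moreover $\|S_n\|_4\le C\sqrt n$.*

*Proof.* By Lemma 7, $|S_n(x+z)-S_n(x)|\le2M^n|z|$ for $x$ outside a set of measure at most $Cn(M^n|z|)^\alpha$. Also $|S_n|\le Cn$ everywhere. Therefore
$$[S_n]_{\alpha/2}+[S_n^2]_{\alpha/2}\le C_1^{\,n}$$
for some $C_1$. The case $n=1$ and (1) show that $\langle f,U^nf\rangle$ decays exponentially. This gives the first assertion.

Applying (1) to $S_n^2$, we find an integer $q$ such that
$$\int S_n^2\;U^{jn}S_n^2\le Cn^2\qquad(n\ge1,\ j\ge q). \tag{8}$$
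Let $a_n=n^{-2}\|S_n\|_4^4$ and $N=32q^3$. Expand the fourth power of $S_{Nn}=\sum_{j<N}U^{jn}S_n$.

At most $8q^3N$ quadruples of indices have diameter less than $q$. Each contributes at most $n^2a_n$, by Hölder's inequality. Every other quadruple contains two indices at distance at least $q$. By Cauchy–Schwarz and (8), it contributes at most $Cn^2a_n^{1/2}$. Hence
$$a_{Nn}\le\tfrac14a_n+CN^2a_n^{1/2}\le\tfrac12a_n+C'.$$
So $a_n$ is bounded along the powers of $N$. For general $n$, expand $n$ in base $N$ and use Minkowski's inequality. ∎

## 4. Shadowing that almost preserves measure

In §§4–5, $J\ge1$ is a fixed integer and $n=Jm$. Constants, and the required smallness of $\epsilon$, may depend on $J$. Products of copies of $\mathbb R^d$ carry the Euclidean norm.

For $\mathbf x=(x_0,\dots,x_n)$ with all $x_k\notin\Sigma$, define
$$\mathcal L_{\mathbf x}:(\mathbb R^d)^{n+1}\to(\mathbb R^d)^n,\qquad(\mathcal L_{\mathbf x}\mathbf z)_k=z_k-A(x_{k-1})z_{k-1}\quad(1\le k\le n).$$

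**Lemma 9.** *With probability tending to $1$ as $\epsilon\to0$, the operator $\mathcal L_{(Y_0,\dots,Y_n)}$ has a right inverse of norm at most $\epsilon^{-\alpha/9}$.*

*Proof.* **Step 1: true orbits.** The system is ergodic and $A^{\pm1}$ are bounded, so the cocycle $A$ has finitely many Lyapunov exponents. Fix $\lambda>0$ that is not an exponent and is so small that $e^{\lambda n}\le\epsilon^{-\alpha/30}$. Then the cocycle $B=e^{-\lambda}A$ has no zero exponent.

Pass to the invertible natural extension $\hat\varphi$. The Oseledets theorem with Pesin's tempered bounds [BP] gives complementary invariant projections $\Pi^s,\Pi^u$, one of which may vanish, and a number $\chi>0$ with the following property. For each $\tau>0$ there is an a.e. finite measurable function $C_\tau$ such that
$$\|B^k\Pi^s\|+\|B^{-k}\Pi^u\|\le C_\tau e^{-\chi k}\quad(k\ge0),\qquad C_\tau\circ\hat\varphi\le e^{\tau/4}C_\tau .$$
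Here $B^k$ denotes the cocycle iterate. Fix $\tau<\chi$ so small that $e^{\tau m}\le\epsilon^{-\alpha/30}$.

For $\hat x$ above $x$, let $\Gamma(k,j)$ be $B^{k-j}\Pi^s$ if $k\ge j$, and $-B^{k-j}\Pi^u$ if $k<j$, both evaluated at $\hat\varphi^j\hat x$. If $C_\tau(\hat x)\le e^{\tau m/4}$, then for indices in $[0,3m]$,
$$\Gamma(k,j)-B(\varphi^{k-1}x)\,\Gamma(k-1,j)=\delta_{kj}I,\qquad\|\Gamma(k,j)\|\le e^{\tau m-\chi|k-j|}. \tag{9}$$
Let $\mathcal O$ be the set of $x$ for which matrices satisfying (9) exist. This is a closed condition on finitely many matrices $B(\varphi^kx)$, so $\mathcal O$ is Borel. Its measure tends to $1$.

**Step 2: noisy orbits.** By stationarity, (7) and (S), the following holds with probability tending to $1$. For every $0\le i\le J$, we have $Y_{im}\in\mathcal O$ and
$$\|B(Y_{im+k})-B(\varphi^kY_{im})\|\le C\epsilon^{\alpha/2}\qquad(0\le k\le3m). \tag{10}$$
Work on this event. For each $1\le j\le n$, choose $i$ with $[j-m,j+m]\cap[0,n]\subset[im,(i+3)m]$. Using the matrices $\Gamma$ of the point $Y_{im}$, define
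$$R(k,j)=\Gamma(k-im,\,j-im)\quad\text{if }|k-j|<m,\qquad R(k,j)=0\quad\text{otherwise},$$
for $0\le k\le n$. The block matrix $R$ has norm at most $(n+1)e^{\tau m}$.

Let $\mathcal L'$ be defined like $\mathcal L_{(Y_0,\dots,Y_n)}$, with $B$ in place of $A$. By (9) and (10), every block of $\mathcal L'R-I$ has norm at most
$$Ce^{\tau m}(\epsilon^{\alpha/2}+e^{-\chi m}).$$
The second term accounts for the truncation at $|k-j|=m$. This bound is at most a positive power of $\epsilon$, and $n=O(\ell)$. Hence $\|\mathcal L'R-I\|\le\frac12$, and $\mathcal L'$ has a right inverse of norm at most $2(n+1)e^{\tau m}$.

The substitution $z_k=e^{\lambda k}z_k'$ gives $(\mathcal L\mathbf z)_k=e^{\lambda k}(\mathcal L'\mathbf z')_k$. So $\mathcal L$ has a right inverse of norm at most $2(n+1)e^{\tau m+\lambda n}\le\epsilon^{-\alpha/9}$. ∎

A *box* is a product $Q=Q_0\times\dots\times Q_n$ of open grid cubes, each containing a safe point, with $Q_0\subset(0,1)^d$. Let $\mathcal L_Q$ be the operator $\mathcal L$ at the center of $Q$.

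**Lemma 10.** *Let $\mathcal Q$ be a family of boxes. For each $Q\in\mathcal Q$, let $\pi_Q:(\mathbb R^d)^{n+1}\to\mathbb R^d$ be a linear map such that $T_Q=(\pi_Q,\mathcal L_Q)$ is invertible and $\|T_Q^{-1}\|\le\epsilon^{-\alpha/8}$.*

*Fix a small control $\mathbf w$. Let $G$ be the open set of $x\in(0,1)^d$ whose $\mathbf w$-orbit $\mathbf x$ is safe and lies in some $Q\in\mathcal Q$. Then there is an injective $C^1$ map $h:G\to(0,1)^d$ such that the true orbit $\mathbf y$ of $h(x)$ satisfies*
$$|\mathbf y-\mathbf x|\le\epsilon^{3/4},\qquad\pi_Q\mathbf y=\pi_Q\mathbf x,$$
*and $\det Dh=1+O(\epsilon^{\alpha/4})$, uniformly in $x$ and $\mathbf w$.*

*Proof.* On the convex set $Q$, define
$$\Psi_{\mathbf w}(\mathbf z)=\big(\pi_Q\mathbf z,\ (z_k-\Phi(z_{k-1},w_k))_{k=1}^n\big).$$
By (R), $\|D\Psi_{\mathbf w}-T_Q\|\le C\epsilon^{\alpha/2}$. Thus
$$\|T_Q^{-1}D\Psi_{\mathbf w}-I\|\le C\epsilon^{3\alpha/8}\le\tfrac12 .$$
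So $\Psi_{\mathbf w}$ is a $C^1$ diffeomorphism onto its image. Since the dimension is $O(\ell)$,
$$\det D\Psi_{\mathbf w}=(1+O(\epsilon^{\alpha/4}))\det T_Q. \tag{11}$$
The same statements hold for $\Psi_{\mathbf 0}$.

Let $\mathbf x\in Q$ be a safe $\mathbf w$-orbit. The closed ball of radius $\epsilon^{3/4}$ about $\mathbf x$ lies in $Q$. On this ball the map
$$\mathbf z\mapsto\mathbf z-T_Q^{-1}\big(\Psi_{\mathbf 0}(\mathbf z)-\Psi_{\mathbf w}(\mathbf x)\big)$$
is a $\frac12$-contraction. It moves $\mathbf x$ by at most $\epsilon^{-1/8}L\sqrt n\,\epsilon\ell\le\frac12\epsilon^{3/4}$, so it has a fixed point $\mathbf y$ in the ball. Since $\Psi_{\mathbf 0}(\mathbf y)=\Psi_{\mathbf w}(\mathbf x)=(\pi_Q\mathbf x,0)$, the sequence $\mathbf y$ is a true orbit with $\pi_Q\mathbf y=\pi_Q\mathbf x$.

Set $h(x_0)=y_0$. This map is $C^1$. It is injective because $y_0$ determines $\mathbf y$, hence $Q$, hence $\mathbf x=\Psi_{\mathbf w}^{-1}\Psi_{\mathbf 0}(\mathbf y)$.

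It remains to compute the Jacobian. The derivative of the last $n$ components of $\Psi_{\mathbf w}$ with respect to $(z_1,\dots,z_n)$ is triangular with unit diagonal. By the Schur complement formula, the map $x_0\mapsto\pi_Q\mathbf x$ has Jacobian $\det D\Psi_{\mathbf w}(\mathbf x)$. Likewise, $y_0\mapsto\pi_Q\mathbf y$ has Jacobian $\det D\Psi_{\mathbf 0}(\mathbf y)$. Differentiating $\pi_Q\mathbf y=\pi_Q\mathbf x$ gives
$$\det Dh=\det D\Psi_{\mathbf w}(\mathbf x)\big/\det D\Psi_{\mathbf 0}(\mathbf y).$$
Now apply (11). ∎

## 5. The variance at logarithmic times

Put $V_k=v\cdot(Y_k-Y_0-k\bar b)$.

**Proposition 11.** *For each fixed $J$, $\operatorname{Var}(V_{Jm})/(Jm)\to\sigma_0^2(v)$ as $\epsilon\to0$.*

*Proof.* By (7) and (S), $|V_m-S_m(Y_0)|\le\epsilon^{1/2}$ outside an event of probability $O(\ell\epsilon^{\alpha/4})$. Both variables have $L^8$ norm $O(m)$. Hence $\|V_m-S_m(Y_0)\|_4\to0$. Stationarity and Lemma 8 then give, for $n=Jm$,
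$$\mathbb EV_n\to0,\qquad\|V_n\|_4\le C\sqrt n. \tag{12}$$

Let $\mathcal Q$ consist of the boxes for which $\mathcal L_Q$ has a right inverse of norm at most $\epsilon^{-\alpha/8}$. Let $\pi_Q$ be the orthogonal projection onto $\ker\mathcal L_Q$, identified isometrically with $\mathbb R^d$. The singular values of $T_Q$ are those of $\mathcal L_Q$ together with $1$, so Lemma 10 applies.

If $(Y_0,\dots,Y_n)$ is safe, it lies in a box $Q$ with $\|\mathcal L_Q-\mathcal L_{(Y_0,\dots,Y_n)}\|\le C\epsilon^{\alpha/2}$. If the conclusion of Lemma 9 also holds, a Neumann series shows that $Q\in\mathcal Q$. So the event
$$\mathcal G=\{\text{the noise }\mathbf w\text{ is small and }Y_0\in G\}$$
has probability tending to $1$. Here $G$ and $h$ depend on $\mathbf w$.

Fix a small $\mathbf w$, and regard $V_n$ as a function of $Y_0$. On $G$ we have $|V_n-S_n\circ h|\le2\epsilon^{3/4}$. Since $|S_n|\le Cn$, a change of variables gives
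$$\int_GV_n^2=\int_{h(G)}S_n^2+o(1),\qquad|h(G)|=|G|+o(1),$$
uniformly in $\mathbf w$. By Cauchy–Schwarz and Lemma 8,
$$\Big|\int_GV_n^2-\|S_n\|^2\Big|\le Cn(1-|G|)^{1/2}+o(n).$$
Averaging over $\mathbf w$ gives $\mathbb E[V_n^2\mathbf 1_{\mathcal G}]=\|S_n\|^2+o(n)$. By (12), $\mathbb E[V_n^2\mathbf 1_{\mathcal G^c}]=o(n)$. The first part of Lemma 8 completes the proof. ∎

## 6. Relaxation in logarithmic time

The extra logarithm in (5) comes from applying Cauchy–Schwarz to about $\ell$ single steps. We now prove an analogue of (6) for a whole block of $m$ steps, with a constant independent of $m$.

Write $\|\theta\|_*=\|\theta\|$ if $\Sigma=\emptyset$, and $\|\theta\|_*=\|\theta\|_\infty$ otherwise. Put $\kappa=\alpha/9$.

**Lemma 12.** *For $\theta\in H^1(\mathbb T^d)$,*
$$\|P^m\theta-U^m\theta\|\le4\big(\|\theta\|^2-\|P^m\theta\|^2\big)^{1/2}+\epsilon^\kappa\big(\|\theta\|_*+\epsilon\|\nabla\theta\|\big).$$

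*Proof.* Let $\mathbf w,\mathbf w''$ be independent copies of $(\epsilon\xi_1,\dots,\epsilon\xi_m)$, and put
$$\mathbf w'=-\tfrac12\mathbf w+\tfrac{\sqrt3}2\mathbf w''.$$
Then $\mathbf w$, $\mathbf w'$ and $\mathbf w+\mathbf w'$ all have the same law. Put $\Theta_{\mathbf w}=\theta\circ\Phi_{\mathbf w}$. We have $\|\Theta_{\mathbf w}\|=\|\theta\|$ and $\mathbb E\Theta_{\mathbf w}=P^m\theta$, so
$$\mathbb E\|\Theta_{\mathbf w}-P^m\theta\|^2=\|\theta\|^2-\|P^m\theta\|^2.$$
By the triangle inequality,
$$\mathbb E\|\Theta_{\mathbf w+\mathbf w'}-\Theta_{\mathbf w'}\|\le2\big(\|\theta\|^2-\|P^m\theta\|^2\big)^{1/2}. \tag{13}$$
We will show that $\Theta_{\mathbf w}-\Theta_{\mathbf 0}$ is almost a rearrangement of $\Theta_{\mathbf w+\mathbf w'}-\Theta_{\mathbf w'}$. Fix a realization in which $\mathbf w$, $\mathbf w'$ and $\mathbf w+\mathbf w'$ are small.

**Step 1: the rearrangement.** Apply Lemma 10 with $n=m$, the control $\mathbf w'$, the family of all boxes, and $\pi_Q\mathbf z=z_m$. Backward substitution gives $\|T_Q^{-1}\|\le(m+1)L^m\le\epsilon^{-\alpha/8}$, as required. We obtain $G$ and $h$ with
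$$\varphi^m(h(x))=\Phi_{\mathbf w'}(x),\qquad|h(x)-x|\le\epsilon^{3/4}\qquad(x\in G). \tag{14}$$

If $\Sigma=\emptyset$, we define $h$ everywhere instead. In this case $\varphi$ is a proper local diffeomorphism of $\mathbb R^d$, hence a diffeomorphism. Take $h=\varphi^{-m}\circ\Phi_{\mathbf w'}$, which preserves measure on the torus, and take $G=h(G)=\mathbb T^d$. Then (14) holds, because $|h(x)-x|\le L^mM^m\epsilon\ell$ by Lemma 7.

**Step 2: comparison of orbits.** We claim that
$$|\Phi_{\mathbf w}(h(x))-\Phi_{\mathbf w+\mathbf w'}(x)|\le\epsilon^{1+\alpha/4}\qquad(x\in G). \tag{15}$$
Let $x_k$ and $x_k+p_k$ be the $\mathbf w'$-orbit and the $(\mathbf w+\mathbf w')$-orbit of $x$. Let $y_k$ and $y_k+q_k$ be the true orbit and the $\mathbf w$-orbit of $h(x)$. By (S), all four stay within $\epsilon^{1/2}$ of $x_k$.

We have $p_0=q_0=0$, and the Lipschitz bound gives $|p_k|,|q_k|\le M^k\epsilon\ell$. Put $\Lambda_k=D\Phi(x_{k-1},0)$. By (R) and the mean value formula,
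$$p_k=\Lambda_k(p_{k-1},w_k)+O(\epsilon^{\alpha/2}M^m\epsilon\ell),\qquad q_k=\Lambda_k(q_{k-1},w_k)+O(\epsilon^{\alpha/2}M^m\epsilon\ell).$$
Subtracting and iterating gives
$$|p_m-q_m|\le CM^{2m}\ell\,\epsilon^{1+\alpha/2}\le\epsilon^{1+\alpha/4}.$$
Since $x_m=y_m$, this is (15).

**Step 3: integration.** By (2), (14) and (15), on $G$ we have
$$|\Theta_{\mathbf w}-\Theta_{\mathbf 0}|\circ h\le|\Theta_{\mathbf w+\mathbf w'}-\Theta_{\mathbf w'}|+\epsilon^{1+\alpha/4}\big(g\circ\Phi_{\mathbf w}\circ h+g\circ\Phi_{\mathbf w+\mathbf w'}\big).$$
The maps $\Phi_{\mathbf w}$ and $\Phi_{\mathbf w+\mathbf w'}$ preserve measure, and $h$ is injective with Jacobian in $[\frac12,2]$. Therefore
$$\|\Theta_{\mathbf w}-\Theta_{\mathbf 0}\|_{L^2(h(G))}\le2\|\Theta_{\mathbf w+\mathbf w'}-\Theta_{\mathbf w'}\|+C\epsilon^{1+\alpha/4}\|\nabla\theta\|.$$

If $\Sigma\neq\emptyset$, the complement of $h(G)$ contributes at most $2\|\theta\|_\infty(1-|G|+C\epsilon^{\alpha/4})^{1/2}$. By (7), its expectation is at most $C\ell^{1/2}\epsilon^{\alpha/8}\|\theta\|_\infty$. The realizations in which some control is not small contribute at most $C\ell e^{-c\ell^2}\|\theta\|$ to $\mathbb E\|\Theta_{\mathbf w}-\Theta_{\mathbf 0}\|$.

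Since $\|P^m\theta-U^m\theta\|\le\mathbb E\|\Theta_{\mathbf w}-\Theta_{\mathbf 0}\|$, the lemma follows from (13). ∎

**Proposition 13.** *There are an integer $J_0$ and $\eta<1$, independent of $\epsilon$, such that*
$$\|P^{J_0m+1}\theta\|\le\eta\|\theta\|+C\epsilon^\kappa\|\theta\|_*\qquad(\theta\in L^2_0).$$

*Proof.* Fix $J_0$ with $J_0m\ge C_0\ell$ for all small $\epsilon$. Put $\theta_j=P^{jm+1}\theta$. By (3), $\|\theta_j\|_*+\epsilon\|\nabla\theta_j\|\le C\|\theta\|_*$. Apply Lemma 12 to $\theta_0,\dots,\theta_{J_0-1}$, telescope, and use Cauchy–Schwarz:
$$\|\theta_{J_0}-U^{J_0m}\theta_0\|\le4\sqrt{J_0}\,\big(\|\theta\|^2-\|\theta_{J_0}\|^2\big)^{1/2}+C\epsilon^\kappa\|\theta\|_* .$$
By (4),
$$\|\theta_{J_0}\|^2\le32J_0\big(\|\theta\|^2-\|\theta_{J_0}\|^2\big)+C\epsilon^{2\kappa}\|\theta\|_*^2 .$$
Take $\eta^2=32J_0/(32J_0+1)$. ∎

## 7. Proofs of Theorems 1 and 3

*Proof of Theorem 3.* Here $\Sigma=\emptyset$. By Proposition 13, $P^{J_0m+1}$ has norm at most $(1+\eta)/2$ on $L^2_0$ for small $\epsilon$. The time-one solution operator of the advection–diffusion equation is $P^*$, and the $L^2$ norm of a solution is nonincreasing. Iteration gives the theorem. ∎

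*Proof of Theorem 1, under (R).* Iterating Proposition 13 and using (5), we get, for bounded $\theta\in L^2_0$,
$$\|P^{jm}\theta\|\le C\min\big\{e^{-cj}\|\theta\|+\epsilon^\kappa\|\theta\|_\infty,\ e^{-cj/\ell}\|\theta\|\big\}. \tag{16}$$
The sequence $Z_j=V_{(j+1)m}-V_{jm}-\mathbb EV_m$ is stationary, and $\mathbb EZ_0^2\le Cm$ by (12). The periodic function $F(x)=\mathbb E[Z_0\mid Y_0=x]$ has mean zero, with $\|F\|\le C\sqrt m$ and $\|F\|_\infty\le Cm$.

Put $c_j=m^{-1}\mathbb E[Z_0Z_j]$. For $j\ge1$, the Markov property gives
$$mc_j=\mathbb E\big[Z_0\,(P^{(j-1)m}F)(Y_m)\big].$$
By Cauchy–Schwarz and (16),
$$|c_j|\le C\min\{e^{-cj}+\epsilon^\kappa\sqrt\ell,\ e^{-cj/\ell}\}.$$
Now
$$\sigma_\epsilon^2(v)=c_0+2\sum_{j\ge1}c_j,\qquad\frac{\operatorname{Var}V_{Jm}}{Jm}=c_0+2\sum_{j\ge1}\Big(1-\frac jJ\Big)_+c_j .$$
Subtract, and split the sum at $j=\ell^2$. This gives
$$\Big|\sigma_\epsilon^2(v)-\frac{\operatorname{Var}V_{Jm}}{Jm}\Big|\le\frac CJ+C\ell^3\epsilon^\kappa+C\ell e^{-c\ell},$$
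with constants independent of $J$. By Proposition 11, $\limsup_{\epsilon\to0}|\sigma_\epsilon^2(v)-\sigma_0^2(v)|\le C/J$. Let $J\to\infty$. ∎

## 8. Proof of Theorem 2

We begin with a standard observation. If $\sigma_0(v)=0$, then $S_n$ is bounded in $L^2$ by Lemma 8. A weak limit point $g$ of $-N^{-1}\sum_{n\le N}S_n$ then satisfies $f=Ug-g$. Thus
$$H(x)=v\cdot x-g(x)\quad\text{satisfies}\quad H\circ\varphi=H+v\cdot\bar b\quad\text{a.e.} \tag{17}$$

### (a) The sawtooth flow

Let $s(x)=|x-\frac12|$ on $[0,1]$, extended periodically. The field of [ELM] is
$$u=(0,-2a\,s(x_1))\ \text{ for }t\in[0,\tfrac12),\qquad u=(-2a\,s(x_2),0)\ \text{ for }t\in[\tfrac12,1).$$
Its time-one map is $\varphi=\mathsf H\mathsf V$, where
$$\mathsf V(x)=(x_1,\ x_2-as(x_1)),\qquad\mathsf H(x)=(x_1-as(x_2),\ x_2).$$
By [ELM, Theorem 2], $\varphi$ is exponentially mixing for $C^1$ observables when $a$ is a sufficiently large even integer.

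To check (R), let
$$\Sigma=\{x:\ x_1\in\tfrac12\mathbb Z\ \text{ or }\ (\mathsf Vx)_2\in\tfrac12\mathbb Z\}.$$
Modulo $\mathbb Z^2$ this is a finite union of segments, so it is thin. At each time $t\in[0,1)$, the deterministic trajectory of $x$ is at distance at least $c\,r(x)$ from the lines where $u(t,\cdot)$ is not smooth. For $(y,w)\in\mathcal N_x$, the controlled trajectory stays within $Cc_0r(x)$ of it. So for small $c_0$, the map $\Phi$ is affine on $\mathcal N_x$, with bounded derivative. Thus (R) holds, and $D_\epsilon\to D_0$.

We have $\bar b=-\frac a4(1,1)$. Suppose $\sigma_0(e_i)=0$. Since $a\equiv2\pmod4$, identity (17) makes $e^{2\pi\sqrt{-1}\,H}$ a periodic eigenfunction of $U$ with eigenvalue $-1$. This contradicts mixing, so both diagonal entries of $D_0$ are positive.

Let $\mathsf R(x)=(\frac12-x_1,x_2)$. Using $s(\frac12-x)=\frac12-s(x)$, we find $\mathsf{RHR}=\mathsf H^{-1}$ and $\mathsf{RVR}=\mathsf V^{-1}-(0,\frac a2)$. Hence
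$$\mathsf R\varphi\mathsf R=\mathsf V\varphi^{-1}\mathsf V^{-1}-(0,\tfrac a2).$$
The matrix $D_0$ is unchanged by inverting the map, by conjugating it with $\mathsf V$, and by adding an integer vector. Conjugation with $\mathsf R$ reverses the sign of the off-diagonal entry. That entry therefore vanishes, and $D_0$ is positive definite.

### (b) The smooth steady flow

We use the following facts from [JZ, Theorem 1.1 and the construction in its proof, particularly §4].

1. There is a $C^\infty$, steady, divergence-free field $u$ on $\mathbb T^3$ whose flow $\varphi_t$ is exponentially mixing for Hölder observables.
2. Off four embedded circles, this flow is smoothly conjugate to a suspension flow with four closed orbits removed. The conjugacy preserves time and normalized volume. The base is a hyperbolic automorphism $B$ of a two-torus, the roof $\rho$ is smooth and positive, and the removed orbits lie over four fixed points of $B$.
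3. The surgery exchanges meridians and longitudes. In particular, a longitude of a removed orbit, which goes once around the suspension direction, is contractible in $\mathbb T^3$.

By fact 1 and Theorem 1, $D_\epsilon\to D_0$. Suppose that $\sigma_0(v)=0$. We show that $v=0$, using Hopf's argument.

Take $H$ as in (17). The periodic function $H\circ\varphi_t-H$ is $\varphi_1$-invariant. By ergodicity it equals its mean $\nu t$, where $\nu=v\cdot\int u$. By Fubini, $t\mapsto H(\varphi_tx)-\nu t$ is a.e. constant for $x$ in an invariant conull set. Redefine $H(x)$ to be that constant, and redefine $g$ accordingly. Then $H\circ\varphi_t=H+\nu t$ on this set for all $t$.

Let $\mathbb T^2_*$ be the base with the four fixed points removed. Let $\iota:\mathbb T^2_*\to\mathbb T^3$ be the cross-section, so that $\iota(Bq)=\varphi_{\rho(q)}(\iota q)$. The invariant conull set contains $\iota(q)$ for a.e. $q$.

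For a path $I$ in $\mathbb T^2_*$ from $q$ to $q'$, let $\delta(I)$ be the increment of $H$ between the endpoints of a lift of $\iota(I)$ to $\mathbb R^3$. Flowing this lift forward gives
$$\delta(B^nI)=\delta(I)+\nu\sum_{k<n}\big(\rho(B^kq')-\rho(B^kq)\big). \tag{18}$$

By Lusin's theorem, $g\circ\iota$ is continuous on a compact set $\mathcal K\subset\mathbb T^2_*$ of normalized measure greater than $\frac12$. By Birkhoff's theorem, any two points of a certain conull set visit $\mathcal K$ simultaneously at infinitely many positive times, and at infinitely many negative times.

Let $I$ be a stable segment with endpoints in this conull set. The length of $B^nI$ tends to $0$, so $\delta(B^nI)\to0$ along the simultaneous visits. The sum in (18) is $O(|I|)$ uniformly in $n$. Hence $|\delta(I)|\le C|I|$. Using $B^{-1}$, we get the same bound for unstable segments.

The stable and unstable directions are constant. By Fubini, each local branch of $H\circ\iota$ therefore agrees a.e. with a Lipschitz function, with a Lipschitz constant uniform on $\mathbb T^2_*$. Consequently every smooth loop $\gamma$ in $\mathbb T^2_*$ satisfies
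$$|v\cdot[\iota\gamma]|\le C\operatorname{length}(\gamma),\qquad\text{where }[\iota\gamma]\in H_1(\mathbb T^3)=\mathbb Z^3 .$$

Loops around the punctures can be made arbitrarily short. So the homomorphism $\gamma\mapsto v\cdot[\iota\gamma]$ vanishes on them, and it defines a class in $H^1(\mathbb T^2;\mathbb R)$. This class is $B$-invariant, because the flow gives a homotopy from $\iota$ to $\iota\circ B$. Since $1$ is not an eigenvalue of $B$, the class is zero.

The fundamental group of the punctured suspension is generated by loops in $\mathbb T^2_*$ and the longitude in fact 3. It surjects onto $\pi_1(\mathbb T^3)$, since any loop can be pushed off the four circles. The longitude is contractible in $\mathbb T^3$, so the classes $[\iota\gamma]$ generate $\mathbb Z^3$. Hence $v=0$. ∎

## 9. Maps without regularity

In this section we consider (M) for an arbitrary admissible map, with $X_0$ uniform. The chain $X_n$ has transition operator $UK$, and $K$ has norm less than $1$ on $L^2_0$. For $F\in L^2$ with centered part $F_0$, the sums $\sum_{k<n}F(X_k)$ therefore have asymptotic variance
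$$s_\epsilon^2(F)=\|F_0\|^2+2\sum_{n\ge1}\langle F_0,(UK)^nF_0\rangle .$$

The next lemma replaces the mixing-time estimate in [CIN]. It is a martingale approximation in the spirit of [G, KV], using only the reversibility of the noise step.

**Lemma 14.** *Suppose that $H(x)-v\cdot x$ is periodic and belongs to $L^2(\mathbb T^d)$. Put $\Delta^2=\mathbb E\|H(\cdot+\epsilon\xi)-H\|^2$. Then*
$$|\sigma_\epsilon(v)-s_\epsilon(H\circ\varphi-H)|\le3\Delta .$$

*Proof.* Let $Y_n=\varphi(X_n)$ and $a(y,\xi)=H(y+\epsilon\xi)-H(y)$. Then
$$H(X_{n+1})-H(X_n)=(H\circ\varphi-H)(X_n)+a(Y_n,\xi_{n+1}),$$
and $H(X_n)-v\cdot X_n$ is bounded in $L^2$. So it suffices to bound the asymptotic standard deviation of $\sum_n a(Y_n,\xi_{n+1})$ by $3\Delta$.

Let $p(y)=\mathbb E\,a(y,\xi)$. Then $p\in L^2_0$ and $\|p\|\le\Delta$. The involution $(y,\xi)\mapsto(y+\epsilon\xi,-\xi)$ preserves the product of Lebesgue and Gaussian measure, and changes the sign of $a$. Hence, for $\psi\in L^2$,
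$$2\langle p,\psi\rangle=\mathbb E\int a(y,\xi)\big(\psi(y)-\psi(y+\epsilon\xi)\big)\,dy\le\Delta\sqrt{2\langle\psi,(1-K)\psi\rangle}. \tag{19}$$

Solve $\chi=KU\chi+p$ in $L^2_0$. Put $\psi=U\chi$ and $e=(\|\psi\|^2-\|K\psi\|^2)^{1/2}$. Note that $\|\psi\|=\|\chi\|=\|K\psi+p\|$. Applying (19) to $K\psi$, and using $K^2(1-K)\le1-K^2$, we get
$$e^2=2\langle p,K\psi\rangle+\|p\|^2\le\sqrt2\,\Delta e+\Delta^2 .$$
Thus $e\le2\Delta$. Finally,
$$a(Y_n,\xi_{n+1})+\chi(Y_{n+1})-\chi(Y_n)=\big[a(Y_n,\xi_{n+1})-p(Y_n)\big]+\big[\psi(X_{n+1})-K\psi(Y_n)\big].$$
The right side is a martingale difference with $L^2$ norm at most $\Delta+e\le3\Delta$. The terms involving $\chi$ telescope. ∎

*Proof of Theorem 4.* Take $H(x)=v\cdot\lfloor x\rfloor$. Then $F=H\circ\varphi-H$ equals $v\cdot o_i$ a.e. on $E_i$. The Bernoulli property says that $\langle\mathbf 1_{E_i},U\psi\rangle=|E_i|\int\psi$. So $F_0$ is orthogonal to the range of $U$, and
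$$s_\epsilon(F)=\|F_0\|=\sigma_0(v)\qquad\text{for every }\epsilon .$$
For uniform $y$, the coordinates of $\lfloor y+\epsilon\xi\rfloor-\lfloor y\rfloor$ are independent and centered. Also $\int_0^1\lfloor y+t\rfloor^2\,dy\le|t|+t^2$. Hence $\Delta^2\le|v|^2(\epsilon+\epsilon^2)$, and Lemma 14 applies. ∎

For the shifted doubling map $2x-\lfloor x\rfloor-\frac12$, the function $H=\lfloor x+\frac12\rfloor$ is invariant. Lemma 14 then gives $D_\epsilon\le9(\epsilon+\epsilon^2)$, which proves the vanishing observed numerically in [CIN].

*Proof of Theorem 5.* **Construction.** Let $\omega_i,\zeta_i$ ($i\in\mathbb Z$) be independent fair signs. For odd $N\ge1$, let
$$\mu_N=\tfrac12\big(\omega_{-N}+\omega_N+\omega_{N+1}-\omega_{-N}\omega_N\omega_{N+1}\big),$$
which is the majority of $\omega_{-N},\omega_N,\omega_{N+1}$.

Put $\beta_1=\omega_0$. For odd $N$, let $(\beta_{2N},\dots,\beta_{2N+3})$ be the image of $(\omega_{\pm N},\omega_{\pm(N+1)})$ under a bijection of $\{\pm1\}^4$ chosen so that $\beta_{2N}=\mu_N$. Such a bijection exists because $\mu_N$ is a fair sign. The $\beta_k$ are independent fair signs, and they generate the same $\sigma$-algebra as $\omega$.

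Identify signs with binary digits. Define $x\in[0,1)$ by placing $\beta_k$ in position $k^2$, and $\zeta_0,\zeta_1,\zeta_{-1},\dots$ in the remaining positions. This is an isomorphism of measure spaces. It carries the simultaneous shift of $\omega$ and $\zeta$ to a measure-preserving map $T$ of $[0,1)$, with $\omega_i\circ T=\omega_{i+1}$. Define
$$\varphi(x)=\lfloor x\rfloor+T(\{x\})+\omega_0(\{x\}).$$
This map is admissible. For $H=\lfloor\cdot\rfloor$ we have $H\circ\varphi-H=\omega_0$, so $D_0=1$.

The first $p$ digits depend only on coordinates with $|i|\le p$. So if $F$ and $G$ depend only on these digits, then $F$ and $U^nG$ are independent for $n>2p$. By Poincaré's inequality, each $F\in H^1$ is within $2^{-p}\|F'\|$ in $L^2$ of such a function. Hence $\varphi$ is exponentially mixing, even for $H^1$ observables.

Take $k=2N$ with $N$ odd, and put $\epsilon=2^{-k^2-k}$. By Lemma 14, it suffices to show that $s_\epsilon^2(\omega_0)\to2$ as $N\to\infty$.

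**The noise acts as a conditional expectation.** Let $\Pi$ be conditional expectation on
$$\sigma(\beta_1,\dots,\beta_k)=\sigma(\mu_N;\ \omega_i,\ |i|<N).$$
We claim that, for $\theta\in L^2$ depending only on $\omega$,
$$\|(K-\Pi)\theta\|\le3\cdot2^{-k/2}\|\theta\|. \tag{20}$$
The function $\Pi\theta$ is constant on dyadic intervals of length $\delta=2^k\epsilon$. Thus $\|\Pi\theta(\cdot+t)-\Pi\theta\|^2\le4|t|\delta^{-1}\|\theta\|^2$, which gives $\|(K-1)\Pi\theta\|\le2\cdot2^{-k/2}\|\theta\|$.

The first $k^2+2k$ digits consist of $\beta_1,\dots,\beta_k$ and some of the $\zeta_i$. So $(1-\Pi)\theta$ has mean zero on each dyadic interval of length $2^{-k}\epsilon$. By duality, Poincaré's inequality and the bound $\|(K\psi)'\|\le\epsilon^{-1}\|\psi\|$, we get $\|K(1-\Pi)\theta\|\le2^{-k}\|\theta\|$. This proves (20).

Both $U$ and $\Pi$ preserve the functions of $\omega$, and $\Pi\omega_0=\omega_0$. Telescoping therefore gives
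$$\big|\langle\omega_0,(UK)^n\omega_0\rangle-\langle\omega_0,(\Pi U)^n\omega_0\rangle\big|\le3n\,2^{-k/2}. \tag{21}$$

**Computation of the correlations.** We have $\Pi\omega_N=\Pi\omega_{N+1}=\frac12\mu_N$. So $\Pi U$ acts on the orthonormal family $\{\omega_i\}_{|i|<N}\cup\{\mu_N\}$ by
$$\omega_i\mapsto\omega_{i+1}\quad(i<N-1),\qquad\omega_{N-1}\mapsto\tfrac12\mu_N,\qquad\mu_N\mapsto\tfrac12\omega_{-N+1}+\tfrac14\mu_N .$$
These are the transition probabilities of a killed Markov chain. Starting from $\omega_0$, it returns to $\omega_0$ with probability $\frac12\cdot\frac{1/2}{1-1/4}=\frac13$. Hence
$$\sum_{n\ge1}\langle\omega_0,(\Pi U)^n\omega_0\rangle=\sum_{j\ge1}3^{-j}=\tfrac12 .$$

From any state the chain is killed within $k$ steps with probability at least $\frac14$. So the terms with $n>k^5$ contribute $o(1)$ to this sum. The same is true for $\sum_n\langle\omega_0,(UK)^n\omega_0\rangle$, by (5), since $(UK)^n=UP^{n-1}K$ and $\ell^2=O(k^4)$. By (21), the sums over $n\le k^5$ differ by $O(k^{10}2^{-k/2})$. Therefore $s_\epsilon^2(\omega_0)\to1+2\cdot\frac12=2$. ∎
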